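# SHARP BOUNDS FOR LEAVE-ONE-OUT PREDICTION USING TRIMMING AND ROUNDING

Claude

*Autonomous unpublished manuscript*

Each of $n$ responses is to be predicted from the others, by selecting one of the values proposed by a class of experts. The loss is any bounded, nondecreasing function of absolute error. For $M$ experts, the best of which has total loss $L$, Gao and Qian gave a deterministic rule with excess loss at most $2^{15}\{(L\log M)^{1/2}+\log M\}$. They asked whether the coefficient of the square root can be one, and whether $\log M$ can be replaced by pseudo-dimension. We show that the asymptotically optimal coefficient is one. For every loss and every $\gamma>0$, a deterministic rule attains the coefficient $1+\gamma$, with a remainder of order $\log M$ if $M$ is at least a fixed power of $n$, and larger by a power of $\log n$ otherwise. For randomized rules we prove both conjectured inequalities exactly. We also derandomize the pseudo-dimension bound for Lipschitz losses, at an explicit cost. The two conjectures in their exact deterministic form remain open.

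**1. Introduction.** Leave-one-out inequalities that hold for every fixed sample are a basic source of distribution-free risk bounds. For binary responses and a class of Vapnik–Chervonenkis (VC) dimension $d$, Haussler, Littlestone and Warmuth (1994) gave a rule making at most $d$ leave-one-out mistakes when some member of the class makes none. When the best member makes $L$ mistakes, Long (1999) obtained $O(L+d)$. Mathiasen, Qian and Zhivotovskiy (2026) improved this to $L+O\{(Ld)^{1/2}+d\}$, and deduced the optimal sample complexity of agnostic classification.

Gao and Qian (2026) treated real-valued responses and general bounded losses. Their rule is deterministic, and it is *proper*, meaning that each prediction is a value proposed by some expert. For $M$ experts its total loss is at most $L+2^{15}\{(L\log M)^{1/2}+\log M\}$, and they showed that the excess is of minimax order. To our knowledge this is the best result available. They conjectured that deterministic proper rules can also attain

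$$(1.1)\qquad L+(L\log M)^{1/2}+C\log M$$

and, for classes of pseudo-dimension $d$,

$$(1.2)\qquad L+C\{(Ld)^{1/2}+d\}.$$

Here and below $C$ denotes a universal constant, which may change between appearances.

Our main result determines the leading constant. For every loss and every $\gamma>0$ we construct a deterministic proper rule whose coefficient is $1+\gamma$, and we show that no coefficient below one is possible. We also prove (1.1) and (1.2) for randomized proper rules. For Lipschitz losses we obtain (1.2) deterministically, provided $d$ is at least of order $\log n$ or $Ld$ is at least of order $n^{2/3}$. We do not prove either conjecture in full. The factor $1+\gamma$, a dependence of the remainder on $\log n/\log M$, and the restrictions just mentioned are what separate our deterministic results from them.

The main obstacle is the cost of determinism. A response can affect the experts in $M$ or more different ways, and rounding a randomized rule by existing methods then costs an amount of the same order as the leading term. We split the sample into blocks, within which almost all of the randomization can be rounded using a coarse description of the responses. A slightly increased learning rate inside each block pays for the rounding errors. Only a small fraction of the randomization needs the full description.

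Several ingredients come from earlier work. Coefficient one is classical in sequential prediction of binary outcomes; see Vovk (1990) and Cesa-Bianchi et al. (1997). Our trimming step is a real-valued version of the piecewise linear prediction function in the latter paper. The half-sample argument behind (1.2) is that of Mathiasen, Qian and Zhivotovskiy (2026). We use a rounding lemma of Gao and Qian (2026), which rests on the solution of the Komlós problem [Guo, Fang and Lu (2026) and Karingula and Lovett (2026)]. Derandomization by the local lemma was used for auctions by Ben-Zwi, Newman and Wolfovitz (2015).

Section 2 constructs the rules and Section 3 states their properties. Section 4 contains examples, including the lower bound. Proofs are in Section 5.

## 2. Methodology.

2.1. *Motivation.* Let $\mathcal F\subseteq[0,1]^n$ be a known, nonempty class of experts, and let $y\in[0,1]^n$ be the responses. Given a nondecreasing function $\psi$ with values in $[0,1]$, put

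$$\ell_i(a)=\psi(|a-y_i|),\qquad L=\inf_{f\in\mathcal F}\sum_i\ell_i(f_i),\qquad L_{-i}=\inf_{f\in\mathcal F}\sum_{j\ne i}\ell_j(f_j).$$

Thus $L-1\le L_{-i}\le L$. A deterministic proper rule $A$ consists of Borel maps $A_i(y_{-i})\in\{f_i:f\in\mathcal F\}$, where $y_{-i}=(y_j)_{j\neq i}$. Its total loss is $T(A)=\sum_i\ell_i\{A_i(y_{-i})\}$. A randomized proper rule assigns to each $y_{-i}$ a distribution on the same set, and $T(A)$ then denotes expected total loss with $y$ fixed.

Let $\nu$ be a finitely supported distribution on the line, with quantile function $Q$. For $0<\lambda<\frac12$, let $\mathrm{Tr}_\lambda\nu$ be the law of $Q(U)$, where $U$ is uniform on $(\lambda,1-\lambda)$. The predictions whose loss exceeds a given level lie in the tails of $\nu$, so trimming removes some of them whatever the response may be. This gain offsets the variance term in the analysis of exponential weights, at the price of a factor $(1-2\lambda)^{-1}$.

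2.2. *Two randomized rules.* If $\rho$ is a distribution on $\mathcal F$, write $\rho^{[i]}$ for the law of $f_i$. When $|\mathcal F|=M\geq2$, put $k=\log M$ and define

$$\pi_t^\eta(f)\propto\exp\Big\{-\eta\sum_{j\le t}\ell_j(f_j)\Big\},\qquad \Phi_\eta(t)=-\frac1\eta\log\bigg[\frac1M\sum_f\exp\Big\{-\eta\sum_{j\le t}\ell_j(f_j)\Big\}\bigg].$$

The function $\Phi_\eta(t)$ is nonincreasing in $\eta$, and its increments in $t$ lie in $[0,1]$. Also, $\Phi_\eta(0)=0$ and $\Phi_\eta(n)\le L+k/\eta$. Our first rule draws the $i$th prediction from

$$(2.1)\qquad \mathrm{Tr}_{\eta_i/8}\,(\pi_{i-1}^{\eta_i})^{[i]},\qquad \eta_i=2\{k/(L_{-i}+16k)\}^{1/2}.$$

For the second rule, let $\mathcal F$ be finite with pseudo-dimension at most $d$. That is, the sets $\{(i,t):f_i>t\}$ form a class of VC dimension at most $d$. Let $S$ contain each index independently with probability $\frac12$, and let $\hat f$ be the first minimizer of $\sum_{j\in S}\ell_j(f_j)$ in a fixed ordering of $\mathcal F$. The law $\nu_i$ of $\hat f_i$, given $i\notin S$, does not involve $y_i$. Draw the $i$th prediction from

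$$(2.2)\qquad \mathrm{Tr}_{\lambda_i}\nu_i,\qquad \lambda_i=\tfrac18\{d/(L_{-i}+d)\}^{1/2}.$$

2.3. *A deterministic rule.* Let $|\mathcal F|=M$, fix $0<\gamma\le\frac18$, and put

$$N=\log(nM)/k,\qquad\delta=\gamma^2/N,\qquad\eta_0=c(\gamma\delta^2)^3,$$

where $c\le\frac12$ is a sufficiently small positive universal constant. Given $0<\eta\le\eta_0$, define

$$(2.3)\qquad \theta=(1+\gamma)\eta,\quad \lambda=(\tfrac18+\gamma)\theta,\quad \varepsilon=\gamma\theta/16,\quad \Delta=\theta^{-2/3},\quad b=4\Delta/(\gamma\theta).$$

Note that $\theta\Delta=\theta^{1/3}\le\gamma\delta^2$ and $\delta\le1/64$.

First we make the problem finite. Replace $\psi$ by $\lceil n\psi\rceil/n$. This decreases no loss and increases $L$ by at most one. The functions

$$s_a(z)=\operatorname{sgn}(z-a)\,\psi(|z-a|)$$

are nondecreasing in $z$, so $[0,1]$ splits into at most $2nM+1$ intervals on which the vector $\{s_{f_i}(z)\}_{f\in\mathcal F}$ is constant. Replace $y_i$ by a fixed representative of its interval. Each response now has at most $3nM$ possible values.

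We divide the indices into consecutive blocks. Suppose a block starts at $s+1$, and write $\pi=\pi_s^\eta$. For $j>s$, let $J_j$ be the closed interval between the $2\delta$ and $1-2\delta$ quantiles of $\pi^{[j]}$. For a possible value $z$ of $y_j$, let $v_j(z)$ be $\max_{a\in J_j}\psi(|a-z|)$, rounded up to a power of two if it is not zero, and put $V_j(z)=E_\pi s_{f_j}(z)$. If $v_j(z)>0$, the *type* of $z$ is the pair

$$\big(v_j(z),\ \lfloor V_j(z)/\{\varepsilon v_j(z)\}\rfloor\big).$$

Each $z$ with $v_j(z)=0$ has a type of its own. Write $v_j=v_j(y_j)$, and let $\bar\ell_j(a)$ be the maximum of $\psi(|a-z|)$ over all $z$ having the same type as $y_j$.

For $i>s$, define probability distributions on $\mathcal F$ by

$$\rho_i(f)\propto\pi(f)\exp\Big\{-\theta\sum_{s<j<i}\ell_j(f_j)\Big\},\qquad \bar\rho_i(f)\propto\pi(f)\exp\Big\{-\theta\sum_{s<j<i}\bar\ell_j(f_j)\Big\},$$

$$\sigma_i(f)\propto\min\{\bar\rho_i(f),\pi(f)\}\,I(f_i\in J_i).$$

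Put $\mu_i=\mathrm{Tr}_\lambda\rho_i^{[i]}$, $x_i=\sum_{s<j<i}v_j$ and

$$(2.4)\qquad m_i=-\theta^{-1}\log E_{\rho_i}e^{-\theta\ell_i(f_i)},\qquad g_t=\Phi_\eta(t)-\Phi_\eta(s)-\sum_{s<i\le t}m_i.$$

The sum of the $m_i$ telescopes to $-\theta^{-1}\log E_\pi\exp\{-\theta\sum_{s<i\le t}\ell_i(f_i)\}$. Hence $g_t\ge0$; it is the gain from using $\theta$ in place of $\eta$. The block ends at the first $t>s$ for which

$$(2.5)\qquad g_t\ge\Delta\quad\text{or}\quad x_{t+1}\ge b\quad\text{or}\quad t=n.$$

The start of the block containing $i$ is determined by $y_1,\dots,y_{i-1}$. So are $\mu_i$ and $\sigma_i$, which henceforth refer to that block.

We shall show that

$$(2.6)\qquad \mu_i=(1-10\delta)\sigma_i^{[i]}+10\delta\, r_i$$

for a probability distribution $r_i$. The rule $A^\eta$ is obtained by rounding this mixture twice. First $\sigma_i^{[i]}$ is replaced by a single value $a_i$, which depends on $y_1,\dots,y_s$ and on the types of the $y_j$ with $j>s$ and $j\ne i$. Then the remaining randomness is removed. The two steps are supplied by Lemmas 5.3 and 5.4 below.

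2.4. *Choice of learning rate.* The best $\eta$ depends on $L$, and different indices see different values of $L_{-i}$. We arrange that only two rates are used, on ranges of indices that barely overlap. For $j\ge0$ put $\eta(j)=\eta_0(1+\gamma)^{-j}$ and $R_j=4k/\eta(j)^2$. At index $i$, use the prediction of $A^{\eta(j)}$ for the least $j$ such that

$$(2.7)\qquad L_{-i}+\gamma\,\Phi_{\eta(j)}(i-1)\le R_j.$$

**3. Theory.** We assume throughout that

(3.1)  $n\ge2$, and $\psi:[0,1]\to[0,1]$ is nondecreasing, with $\psi(0)=0$ and $\psi(1)=1$.

The last condition is a normalization. Neither continuity nor convexity is assumed unless stated. All bounds below hold for every $y\in[0,1]^n$, and no rule requires knowledge of $L$.

THEOREM 3.1. *Assume* (3.1), *and let $|\mathcal F|=M\ge2$. For each $0<\gamma\le1$ there is a deterministic proper rule $A$ such that*

$$T(A)\le L+(1+\gamma)(L\log M)^{1/2}+C\gamma^{-15}\Big(1+\frac{\log n}{\log M}\Big)^6\log M.$$

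If $M\ge n^\alpha$ for a fixed $\alpha>0$, this is (1.1) with coefficient $1+\gamma$ and with $C$ depending on $\gamma$ and $\alpha$. In general the remainder is negligible when $L/(N^{12}\log M)\to\infty$. Example 1 shows that the coefficient cannot be below one. We have not optimized the exponents, and we make no claim of computational efficiency.

If randomization is allowed, both conjectured inequalities hold without change.

THEOREM 3.2. *Assume* (3.1).

(a) *If $|\mathcal F|=M\ge2$, there is a randomized proper rule with*
$$T(A)\le L+(L\log M)^{1/2}+C\log M.$$

(b) *Suppose $\mathcal F$ has pseudo-dimension at most $d$, where $d\ge1$, and that either $\mathcal F$ is finite or $\psi$ is continuous. Then there is a randomized proper rule with*
$$T(A)\le L+C\{(Ld)^{1/2}+d\}.$$

A class of size $2^d$ has pseudo-dimension at most $d$, so the lower bound in Theorem 2.3 of Gao and Qian (2026) shows that the order in (b) is optimal for $d\le n$. If $\psi$ is convex, Jensen's inequality allows each predictive distribution to be replaced by its mean. Both bounds then hold for deterministic rules, although these need not be proper.

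Our last result retains both determinism and properness in (b).

THEOREM 3.3. *Assume* (3.1), *that $\psi$ has Lipschitz constant $\Lambda$, and that $\mathcal F$ has pseudo-dimension at most $d$, where $d\ge1$. Put $d'=d+\log(n\Lambda)$. There are deterministic proper rules $A$ and $A'$ such that*

$$T(A)\le L+C\{(Ld)^{1/2}+d+(n\Lambda)^{1/3}\},\qquad T(A')\le L+C\{(Ld')^{1/2}+d'\}.$$

**4. Examples.**

EXAMPLE 1. Here we identify the minimax constant. Fix $\psi$ and $0<r\le\frac12$, and define

$$\mathcal E(n,M,r)=\sup_{|\mathcal F|=M}\ \inf_A\ \sup_{y:\,L\le rn}\{T(A)-L\},$$

the infimum being over deterministic proper rules. For $k\le n$ we have $N\le2+2\log(n/k)$. Theorem 3.1 therefore gives

$$\mathcal E(n,M,r)\le\{1+o(1)\}(rn\log M)^{1/2}\qquad\text{whenever }n^{-1}\log M\to0.$$

For the converse we use the standard coin-tossing argument [cf. Cesa-Bianchi et al. (1997)]. Let $p=\lfloor M/2\rfloor$, and let $m$ be the largest multiple of $2^p$ not exceeding $2rn$. Take a $p\times m$ binary matrix in which all possible columns occur equally often. Let the experts be its rows and their complements, extended by zeros to length $n$. If $M$ is odd, add the zero vector. Let $y_1,\dots,y_m$ be independent fair bits, and let the other responses be zero. Then $L\le m/2\le rn$.

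Any proper rule, randomized or not, has expected total loss $m/2$. On the other hand,

$$L\le\tfrac12\Big(m-\max_{l\le p}|\xi_l|\Big),$$

where $\xi_l$ is the number of agreements between $y$ and row $l$, minus the number of disagreements. The $\xi_l$ are uncorrelated, and by the central limit theorem $m^{-1/2}(\xi_1,\dots,\xi_p)$ converges to a standard normal vector $(Z_1,\dots,Z_p)$. Since $E\max_l|Z_l|\sim(2\log p)^{1/2}$, Fatou's lemma gives

$$\liminf_{M\to\infty}\ \liminf_{n\to\infty}\ \frac{\mathcal E(n,M,r)}{(rn\log M)^{1/2}}\ge1.$$

Thus the asymptotic minimax constant is one for every loss, and randomization does not improve it.

EXAMPLE 2. Let $\mathcal F$ consist of the linear functions of $d$ fixed covariates, truncated to $[0,1]$. This class has pseudo-dimension at most $d$ and is in general infinite, so bounds in terms of $M$ do not apply. Under absolute or squared loss, $\Lambda\le2$. The first rule of Theorem 3.3 then satisfies (1.2) on every sample with $Ld\ge n^{2/3}$. In particular, it does so for large $n$ whenever the best average loss is bounded away from zero. If $d\ge\log n$, the second rule satisfies (1.2) on all samples.

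## 5. Technical arguments.

We begin with two lemmas on trimming and two on rounding. In the first two, $\nu$ is finitely supported, $\ell(a)=\psi(|a-z|)$ for a fixed $z$, and $q(u)=\nu(\ell>u)$. Integrals in $u$ are over $[0,1]$.

LEMMA 5.1. *For each $u$, $(\mathrm{Tr}_\lambda\nu)(\ell>u)\le\{q(u)-\lambda\}_+/(1-2\lambda)$.*

PROOF. The set $\{\ell\le u\}$ is an interval and $Q$ is monotone. Hence $\{t\in(0,1):\ell(Q(t))>u\}$ consists of an initial and a terminal segment, with lengths $q_1+q_2=q(u)$. Its intersection with $(\lambda,1-\lambda)$ has length at most $(q_1-\lambda)_++(q_2-\lambda)_+\le\{q(u)-\lambda\}_+$. □

LEMMA 5.2. *Let $0<\theta\le1$, $0\le\gamma\le\frac18$ and $\lambda=(\frac18+\gamma)\theta$. Put $\mu=\mathrm{Tr}_\lambda\nu$ and $m=-\theta^{-1}\log E_\nu e^{-\theta\ell}$, and let $w$ be the maximum of $\ell$ on the support of $\mu$. Then*

$$E_\mu\ell+\gamma\theta w\le(1+\theta/4+2\gamma\theta+3\theta^2)\,m.$$

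PROOF. By Lemma 5.1, $q(u)>\lambda$ for $u<w$. Since $q(1-q)\le\frac14$,

$$\{q(u)-\lambda\}_++\gamma\theta I(u<w)\le q(u)-\tfrac12\theta q(u)\{1-q(u)\}.$$

Let $h$ and $V$ be the mean and variance of $\ell$ under $\nu$. Jensen's inequality, applied to $\ell=\int I(\ell>u)\,du$, gives $V\le\int q(1-q)\,du$. Integrating the display and using Lemma 5.1 again, we obtain

$$(1-2\lambda)(E_\mu\ell+\gamma\theta w)\le h-\tfrac12\theta V.$$

Next, $\log E_\nu e^{\theta(h-\ell)}\le(e^\theta-1-\theta)V\le\frac12\theta^2(1+\theta)V$, so the right-hand side is at most $m+\frac12\theta^2V$. Moreover $V\le h\le2m$, because $m\ge\theta^{-1}(1-e^{-\theta})h$. Finally, $(1+\theta^2)/(1-2\lambda)\le1+2\lambda+3\theta^2$. □

The next result is the finite case of Lemma 4.1 of Gao and Qian (2026).

LEMMA 5.3. *Let there be finitely many rows $z$ and groups $g$. Each group has finitely many actions $a$, probabilities $p_{ga}$ and real coefficients $c_{zga}$. Suppose $\sum_z(c_{zga}-c_{zga'})^2\le D^2$ for all $g,a,a'$. Then one can choose an action $a_g$ of positive probability in each group so that, for every $z$,*

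$$\Big|\sum_gc_{zga_g}-\sum_{g,a}p_{ga}c_{zga}\Big|\le36D.$$

LEMMA 5.4. *Suppose each response has at most $K$ possible values, where $K\ge2$. Given a randomized proper rule with finite supports, let $e_i$ and $u_i$ be the mean and variance of its loss at index $i$. Let $\beta=\beta(y)\in(0,1]$. Then there is a deterministic proper rule $A$ such that, for every $y$ and every interval $I$ of indices,*

$$\sum_{i\in I}\ell_i(A_i)\le\sum_{i\in I}(e_i+\beta u_i)+4\beta^{-1}\log(nK).$$

PROOF. Draw $A_i(y_{-i})$ from the given rule, independently for all pairs $(i,y_{-i})$. For fixed $y$ the losses are independent, and $E\exp[\beta\{\ell_i(A_i)-e_i\}]\le\exp(\beta^2u_i)$. By Markov's inequality, the event that the bound fails at $y$ for some $I$ has probability at most $n^2(nK)^{-4}$. This event shares variables with at most $nK-1$ of the other such events. Since $e\cdot n^2(nK)^{-4}\cdot nK\le1$, the symmetric local lemma [Alon and Spencer (2016), Chapter 5] shows that all of them can be avoided. □

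PROOF OF THEOREM 3.1. We use the notation and the finite reduction of Section 2.3. It suffices to obtain the coefficient $1+C\gamma$ for $\gamma\le\frac18$, and then to rescale $\gamma$. Steps 1–4 show that, for each $\eta\le\eta_0$, there is a deterministic proper rule $A^\eta$ such that, for all $y$ and $0\le t_1\le t_2\le n$,

$$(5.1)\qquad \sum_{t_1<i\le t_2}\ell_i(A_i^\eta)\le\{1+(\tfrac14+C\gamma)\eta\}\{\Phi_\eta(t_2)-\Phi_\eta(t_1)\}+C\gamma k/\eta.$$

Step 5 treats the choice of $\eta$.

*Step* 1: *Properties of types.* Fix $s$, $y_1,\dots,y_s$ and $j>s$. Let $z_-$ and $z_+$ be the least and greatest values having the type of $y_j$. Since $s_a$ is monotone, $0\le\bar\ell_j(a)-\ell_j(a)\le s_a(z_+)-s_a(z_-)$. The definition of type therefore gives

$$(5.2)\qquad E_\pi\{\bar\ell_j(f_j)-\ell_j(f_j)\}\le\varepsilon v_j,\qquad 0\le\bar\ell_j(a)\le v_j\quad\text{for }a\in J_j.$$

As $|V_j|\le1$, at most $4/(\varepsilon v)$ types have a given positive value $v$ of $v_j$. Summing over $v=1,\frac12,\frac14,\dots$, we find that

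$$(5.3)\qquad \sum_{\text{types at }j}v_j^2\le8/\varepsilon.$$

*Step* 2: *The decomposition* (2.6). Let $i$ lie in the block starting at $s+1$. Then $g:=g_{i-1}<\Delta$ and $x_i<b$. Put $X=\pi_{i-1}^\eta/\pi$. By (2.4),

$$E_\pi X^{1+\gamma}=e^{\theta g},\qquad \rho_i/\pi=X^{1+\gamma}e^{-\theta g}.$$

Jensen's inequality gives $E_\pi X\log X\le\theta g/\gamma\le\delta^2$. Hence $E_\pi(1-X)_+\le\delta/\sqrt2$, by Pinsker's inequality. Writing $\|\cdot\|$ for total variation distance, we deduce that

$$(5.4)\qquad \|\rho_i-\pi\|=E_\pi(1-X^{1+\gamma}e^{-\theta g})_+\le(1+\gamma)\delta/\sqrt2+\theta g\le\delta.$$

Let $H(f)=\sum_{s<j<i}\{\bar\ell_j(f_j)-\ell_j(f_j)\}\geq0$. By (5.2) and (5.4),

$$E_{\rho_i}e^{-\theta H}\ge1-\theta\varepsilon b-\delta\ge1-2\delta,$$

since $\theta\varepsilon b=\theta\Delta/4$. As $\bar\rho_i\propto\rho_ie^{-\theta H}$, it follows that $\rho_i\ge(1-2\delta)\bar\rho_i$ pointwise, and so $\|\bar\rho_i-\pi\|\le3\delta$. Also $\pi(f_i\notin J_i)\le4\delta$. The normalizing constant of $\sigma_i$ is thus at least $1-7\delta$, whence

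$$(5.5)\qquad \sigma_i\le2\pi,\qquad\rho_i\ge(1-9\delta)\sigma_i.$$

Let $a\in J_i$ be an expert's value at $i$. By (5.4), $\rho_i^{[i]}$ gives mass at least $\delta$ to each of $(-\infty,a]$ and $[a,\infty)$. If trimming removes any of the atom at $a$, that atom therefore has mass at least $\delta-\lambda$. The fraction removed is at most $2\lambda/(\delta-\lambda)\le\delta$, because $\lambda\le\delta^6$. Hence

$$\mu_i(\{a\})\ge(1-\delta)\rho_i^{[i]}(\{a\})>0.$$

With (5.5), this proves (2.6). It also shows that the endpoints of $J_i$ lie in the support of $\mu_i$. Writing $w_i$ for the maximum of $\ell_i$ on that support, we conclude that

$$(5.6)\qquad v_i\le2w_i.$$

*Step* 3: *First rounding.* Fix $s$ and $y_1,\dots,y_s$, and let $\tau=(\tau_j)_{j>s}$ range over all vectors of types. The quantities $x_i$ and $\sigma_i$ are defined for every $i>s$, and depend only on the $\tau_j$ with $j<i$. Put $h=\lceil\log_2b\rceil$.

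Apply Lemma 5.3 with one group for each pair $(i,\tau_{-i})$. Its actions are the experts' values at $i$ lying in $J_i$, and their probabilities are given by $\sigma_i^{[i]}$. Take one row for each pair $(\tau,G)$, where $G$ is a dyadic subinterval of $\{0,\dots,2^h-1\}$. In this row, action $a$ of group $(i,\tau_{-i})$ has coefficient $\bar\ell_i(a)I(\lfloor x_i\rfloor\in G)$, and groups inconsistent with $\tau$ have coefficient zero. An integer lies in at most $h+1$ of the sets $G$. By (5.2) and (5.3), we may take $D^2=8(h+1)/\varepsilon$.

Carry this out for every $s$ and $y_1,\dots,y_s$. Let $a_i$ be the action selected for $(i,\tau_{-i})$ in the system belonging to the block that contains $i$. It does not depend on $y_i$.

Now let $I$ be an interval contained in a block, and classify its indices by the value of $\lfloor x_i\rfloor$, which is less than $2^h$. The first and last classes each have $\sum v_i\le2$. The values in between form a union of at most $2(h+1)$ disjoint dyadic intervals. Consequently,

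$$\sum_{i\in I}\{\bar\ell_i(a_i)-E_{\sigma_i}\bar\ell_i(f_i)\}\le72(h+1)\{8(h+1)/\varepsilon\}^{1/2}+4.$$

Since $\gamma\ge\theta^{1/15}$, the right-hand side is at most $C\theta^{-8/15}\{\log(1/\theta)\}^{3/2}$. This is at most $\Delta$ if $c$ is small enough. Using (5.2) and (5.5), we obtain

$$(5.7)\qquad \sum_{i\in I}\ell_i(a_i)\le\sum_{i\in I}\{E_{\sigma_i}\ell_i(f_i)+2\varepsilon v_i\}+\Delta.$$

*Step* 4: *Second rounding.* Consider the rule that predicts $a_i$ with probability $1-10\delta$ and otherwise draws from $r_i$. Its predictions lie in the support of $\mu_i$, so its loss at $i$ has variance at most $10\delta w_i$. Let $A^\eta$ be obtained from it by Lemma 5.4, with $K=3nM$ and $\beta=\gamma\theta/(40\delta)\le1$. The variance term in that lemma is at most $\frac14\gamma\theta w_i$, and

$$4\beta^{-1}\log(nK)\le12Nk/\beta=480\gamma k/\theta.$$

The blocks cut $I=(t_1,t_2]$ into pieces. Every piece other than the first and last is a whole block, ended by one of the first two conditions in (2.5). Suppose $n_1$ of these blocks satisfy the first condition, and let $n_2$ be the number remaining. By (2.6), (5.6) and (5.7),

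$$\sum_{i\in I}\ell_i(A_i^\eta)\le\sum_{i\in I}\big(E_{\mu_i}\ell_i+\tfrac12\gamma\theta w_i\big)+(n_1+n_2+2)\Delta+480\gamma k/\theta.$$

Each of the $n_2$ blocks has $\sum v_i\ge b$, so $n_2\Delta\le\frac12\gamma\theta\sum_{i\in I}w_i$. Put $\kappa=1+\theta/4+2\gamma\theta+3\theta^2\in[1,2]$. Lemma 5.2 gives

$$\sum_{i\in I}\ell_i(A_i^\eta)\le\kappa\sum_{i\in I}m_i+(n_1+2)\Delta+480\gamma k/\theta.$$

The gain in (2.4) is less than $\Delta$ at the start of the first piece, and is zero at the start of every later piece. It is nonnegative at the end of each piece, and at least $\Delta$ at the end of the $n_1$ blocks. Hence

$$\sum_{i\in I}m_i\le\Phi_\eta(t_2)-\Phi_\eta(t_1)+\Delta-n_1\Delta.$$

The loss on $I$ is therefore at most $\kappa\{\Phi_\eta(t_2)-\Phi_\eta(t_1)\}+4\Delta+480\gamma k/\theta$. Since $\Delta\le\gamma/\theta$ and $\theta\le\gamma$, this proves (5.1).

*Step* 5: *Choice of rate.* Let $A$ be the rule of Section 2.4. Fix $y$, let $j$ be least with $R_j\ge L-1$, and write $\eta=\eta(j)$ and $\eta'=\eta(j+1)$. Condition (2.7) fails at all levels below $j$. It holds at level $j+1$ for every $i$, because

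$$L+\gamma(L+k/\eta')\le(1+\gamma)(R_j+1+\gamma\eta R_j/4)\le(1+\gamma)^2R_j=R_{j+1}.$$

Let $t_1$ be the number of indices $i$ with $\gamma\Phi_\eta(i-1)\le R_j-L$, and let $t_2$ be the number with $\gamma\Phi_\eta(i-1)\le R_j-L+1$. All indices $i\le t_1$ use $\eta$, and all indices $i>t_2$ use $\eta'$. Moreover $\Phi_\eta(t_2)-\Phi_\eta(t_1)\le1+\gamma^{-1}$.

Losses are nonnegative, so $T(A)$ is at most the loss of $A^\eta$ on $(0,t_2]$ plus that of $A^{\eta'}$ on $(t_1,n]$. Apply (5.1) to both, and use $\Phi_{\eta'}(t_1)\ge\Phi_\eta(t_1)$ and $\eta\le\gamma^2$. This gives

$$\begin{aligned}T(A)&\le\{1+(\tfrac14+C\gamma)\eta\}\{L+k/\eta'+1+\gamma^{-1}\}+C\gamma k/\eta\\&\le L+(1+C\gamma)(\eta L/4+k/\eta)\\&\le L+(1+C\gamma)\{(kR_j)^{1/2}+1\}.\end{aligned}$$

If $j\ge1$, then $R_j\le(1+\gamma)^2L$. If $j=0$, then $(kR_j)^{1/2}=2k/\eta_0\le C\gamma^{-15}N^6k$. Undoing the finite reduction adds at most $Ck$, and the theorem follows. □

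PROOF OF THEOREM 3.2. (a) Use the rule (2.1), and put $\eta=2\{k/(L+16k)\}^{1/2}$. Then

$$\eta\le\eta_i\le\tfrac12,\qquad \eta_i/\eta-1\le(L+16k)^{-1}=\eta^2/(4k).$$

Fix $i$, and write $\pi=\pi_{i-1}^\eta$ and $\pi'=\pi_{i-1}^{\eta_i}$. Let $x(f)$ be $\sum_{j<i}\ell_j(f_j)$ minus its minimum over $\mathcal F$. Then $\eta E_\pi x$ is at most the entropy of $\pi$, and so at most $k$. By Jensen's inequality,

$$\frac{\pi'(f)}{\pi(f)}=\frac{e^{-(\eta_i-\eta)x(f)}}{E_\pi e^{-(\eta_i-\eta)x}}\le e^{(\eta_i-\eta)k/\eta}\le1+\tfrac12\eta^2.$$

Let $p$ and $p'$ be the expectations of $1-e^{-\eta\ell_i(f_i)}$ under $\pi$ and $\pi'$. Both are at most $\frac12$, and $p'\le(1+\frac12\eta^2)p$. Hence $-\log(1-p')\le-(1+\eta^2)\log(1-p)$. Since $\eta_i\ge\eta$,

$$-\eta_i^{-1}\log E_{\pi'}e^{-\eta_i\ell_i(f_i)}\le-\eta^{-1}\log(1-p')\le(1+\eta^2)\{\Phi_\eta(i)-\Phi_\eta(i-1)\}.$$

Apply Lemma 5.2 with $\theta=\eta_i$ and $\gamma=0$, and sum over $i$, to obtain

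$$T(A)\le(1+\eta/4+C\eta^2)(L+k/\eta).$$

The result follows from $\eta L/4\le\frac12(Lk)^{1/2}$, $k/\eta\le\frac12(Lk)^{1/2}+2k$ and $\eta^2L\le4k$.

(b) If $\mathcal F$ is infinite, uniform continuity of $\psi$ lets us replace it by a finite subset while increasing $L$ by at most one for every $y$. Use the rule (2.2), and put $\lambda=\frac18\{d/(L+d)\}^{1/2}$, so that $\lambda\le\lambda_i\le2\lambda$. Define

$$q_i(u)=\nu_i(\ell_i>u),\qquad w_i=\int I\{q_i(u)>\lambda\}\,du,\qquad W=\sum_iw_i,$$

and $h_i(f)=\min\{\ell_i(f_i),w_i\}$. Let $\xi_i=1$ if $i\notin S$ and $\xi_i=-1$ otherwise. As each $q_i$ is nonincreasing,

$$\begin{aligned}(5.8)\qquad \lambda W+\sum_i\int\{q_i(u)-\lambda\}_+\,du&=2E\sum_{i\notin S}h_i(\hat f)\\&=2E\sum_{i\in S}h_i(\hat f)+2E\sum_i\xi_ih_i(\hat f)\\&\le L+2E\max_f\sum_i\xi_ih_i(f).\end{aligned}$$

The last step uses $h_i(f)\le\ell_i(f_i)$ and the minimizing property of $\hat f$, as in Lemma 2.1 of Mathiasen, Qian and Zhivotovskiy (2026).

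Consider the sets $B_f=\{(i,u):\ell_i(f_i)>u\}$. Whether $(i,u)\in B_f$ is determined by comparing $f_i$ with two thresholds that do not depend on $f$. By Sauer's lemma, these sets have at most $(2em/d)^d$ traces on any $m\ge d$ points. Their VC dimension is therefore at most an integer $V\le Cd$, which we take to be positive.

Give $\Omega=\{(i,u):0\le u<w_i\}$ the product of counting and Lebesgue measure, of total mass $W$. Then

$$\sum_i\{h_i(f)-h_i(f')\}^2\le\sum_i|h_i(f)-h_i(f')|=|(B_f\triangle B_{f'})\cap\Omega|.$$

Haussler (1995) showed that, for $0<t\le1$, a class of VC dimension at most $V$ has a $t$-cover of size at most $e(V+1)(2e/t)^V$ in $L^1$ of any probability measure. Thus the vectors $h(f)$ have Euclidean diameter at most $W^{1/2}$, and can be covered by $e(V+1)(2e/t^2)^V$ balls of radius $tW^{1/2}$. Dudley's entropy integral now bounds the expected maximum in (5.8) by $C(dW)^{1/2}$. Therefore

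$$\sum_i\int\{q_i(u)-\lambda\}_+\,du\le L+C(dW)^{1/2}-\lambda W\le L+Cd/\lambda.$$

By Lemma 5.1,

$$T(A)\le(1-4\lambda)^{-1}(L+Cd/\lambda)\le(1+8\lambda)(L+Cd/\lambda),$$

which gives the result. □

PROOF OF THEOREM 3.3. Round each response to the nearest multiple of $1/K$. This changes each loss by at most $\Lambda/K$, and so changes total losses and $L$ by at most $n\Lambda/K$. Apply the rule of Theorem 3.2(b) to the rounded responses, and let $T_0$ be its expected total loss on them.

For $A$, take $K=\lceil(n\Lambda)^{2/3}\rceil$. Use Lemma 5.3 with rounded samples $y$ as rows and pairs $(i,y_{-i})$ as groups. The coefficient of action $a$ is $\ell_i(a)$ in rows consistent with the group, and zero elsewhere. A group meets $K+1$ rows, so we may take $D^2=K+1$. The two roundings together cost at most $C(n\Lambda)^{1/3}$. Since $\{d(L+x)\}^{1/2}\le(dL)^{1/2}+d+x$, the first bound follows.

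For $A'$, take $K=\lceil n\Lambda\rceil$ and put $x=4\log\{n(K+1)\}$. Apply Lemma 5.4 with $\beta=\min\{1,(x/T_0)^{1/2}\}$. Since $u_i\le e_i$, the resulting loss is at most $T_0+2(xT_0)^{1/2}+2x$. The second bound follows from Theorem 3.2(b), together with $T_0\le C(L+d)$ and $x\le C\log(n\Lambda)$. □
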